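\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\qf}[1]{\langle #1\rangle}

\begin{document}

\title{The trace form of the generic division algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a central simple algebra of degree $2^k$ over a field of characteristic zero with enough roots of unity. We prove that if $A$ has exponent two, then its trace form is a $2k$-fold Pfister form, whether or not $A$ is a product of quaternion algebras. The invariant of this Pfister form is the $k$-th divided power of the class of $A$, which is therefore a single symbol.

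For arbitrary exponent we compute the trace form of the square of $A$, and deduce that the square of every algebra of degree $8$ is cyclic. As an application we determine the Witt class of every form attached to the generic division algebra by an orthogonal representation of $PGL_n$, and show that none of them obstructs the rationality of its center.
\end{abstract}

\maketitle

\section{Introduction}

Let $D_n$ be the generic division algebra of degree $n$ over an algebraically closed field $\FF$ of characteristic zero, and let $Z_n$ be its center. Much of the interest in the rationality of $Z_n/\FF$ comes from a transfer principle: statements that are clear for products of cyclic algebras can be carried from a rational center to all central simple algebras. David \cite{David} explains this for the Merkurjev--Suslin theorem, and studies the same question for generic crossed products.

The field $Z_n$ is rational for $n\le5$, the last case being due to Belmans \cite{Belmans}. It is stably rational when $n$ divides $420$, and retract rational when $n$ is squarefree; see \cite{David} for the history. For $n=8$ even retract rationality is open. The unramified cohomology of $Z_n$ vanishes in degrees $2$ and $3$ by work of Saltman \cite{Sa85,Sa97}. A natural place to look for an obstruction of higher degree is an identity which holds for products of symbol algebras but fails for the generic algebra.

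Quadratic forms supply many candidates. The basic one is the \emph{trace form}
\[
q_A(z)=\Trd(z^2),\qquad z\in A .
\]
Its Hasse invariant was computed by Lewis and Morales \cite{LM} and by Tignol \cite{Ti}. In degree $4$ it was determined by Rost, Serre and Tignol \cite{RST}. In this paper we show that the identities suggested by symbol algebras hold in every degree, and that they have consequences for the structure of the algebras.

\emph{All fields in this paper have characteristic zero and contain a primitive $8$-th root of unity.} The trace form of a product of $k$ quaternion algebras is then visibly a $2k$-fold Pfister form. By Albert's theorem this covers all algebras of exponent two when $k\le2$. From degree $8$ on there are indecomposable algebras of exponent two \cite{ART}. Our main result is that the conclusion survives.

\begin{thm}\label{thm:pfister}
Let $A$ be a central simple algebra of degree $2^k$ and exponent dividing $2$. Then $q_A$ is a $2k$-fold Pfister form.
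\end{thm}

We know of no earlier result of this kind for indecomposable algebras. The theorem may be compared with the Pfister factor conjecture, proved by Becher \cite{Becher}, which has a similar conclusion but assumes a decomposition.

The next result identifies the Pfister form. By Merkurjev's theorem, a class $\alpha\in H^2(K,\ZZ/2)$ is a sum $s_1+\dots+s_r$ of symbols. Its divided powers
\[
\gamma_j(\alpha)=\sum_{i_1<\dots<i_j}s_{i_1}\cdots s_{i_j}\in H^{2j}(K,\ZZ/2)
\]
do not depend on the chosen sum (see \cite{Kahn,Vial}).

\begin{thm}\label{thm:gamma}
Suppose that $K$ contains all roots of unity of $2$-power order. If $A$ is as in Theorem \ref{thm:pfister}, then the symbol of the Pfister form $q_A$ is $\gamma_k([A])$.
\end{thm}

\begin{cor}\label{cor:symbol}
Over such a field, let $\alpha\in H^2(K,\ZZ/2)$ have index dividing $2^k$. Then $\gamma_k(\alpha)$ is a single symbol, and $\gamma_j(\alpha)=0$ for $j>k$.
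\end{cor}

This is clear when $\alpha$ is a sum of $k$ symbols. The corollary says that the index, which can be much smaller than the number of symbols would suggest, imposes the same restrictions.

We now drop the condition on the exponent. If $A$ has degree $2^k$, then $2^j[A]$ has index dividing $2^{k-j}$. In particular $2^{k-1}[A]$ is the class of a quaternion algebra.

\begin{thm}\label{thm:square}
Let $A$ have degree $2^k$ with $k\ge2$, and let $D$ be the algebra of degree $2^{k-1}$ in the class $2[A]$. Then $q_D$ is Witt equivalent to the norm form of the quaternion algebra in the class $2^{k-1}[A]$.
\end{thm}

\begin{cor}\label{cor:cyclic}
An algebra of degree $4$ is cyclic if and only if it is Brauer equivalent to $A\otimes A$ for some algebra $A$ of degree $8$.
\end{cor}

Finally, an orthogonal representation $V$ of $PGL_n$ over $\FF$ can be twisted by any algebra $A$ of degree $n$ over an extension of $\FF$. This gives a quadratic form $q_V(A)$. For odd $n$ its Witt class is constant, since $A$ has a splitting field of odd degree.

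\begin{thm}\label{thm:center}
Let $n$ be even and let $V$ be an orthogonal representation of $PGL_n$. There are $\epsilon_0,\epsilon_1,\epsilon_2\in\{0,1\}$ such that, for every $A$ of degree $n$,
\[
q_V(A)=\epsilon_0+\epsilon_1q_A+\epsilon_2q_Q
\]
in the Witt ring, where $Q$ is the quaternion algebra in the class $\frac n2[A]$. If $q_V(D_n)$ is unramified over $\FF$, then it is constant.
\end{thm}

We stress that we do not decide whether $Z_n$ is rational. We also do not settle the question raised in \cite{David} for the generic $C_p\times C_p$-crossed product. Theorem \ref{thm:center} only excludes one large family of possible obstructions.

The paper is organized as follows. Section \ref{sec:kummer} collects the facts on quadratic forms that we need, and decomposes the trace form along quadratic subalgebras. Theorems \ref{thm:pfister} and \ref{thm:gamma} are proved in Section \ref{sec:exp2}, and Theorem \ref{thm:square} in Section \ref{sec:square}. In Section \ref{sec:center} we return to the center of the generic algebra.

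\section{Kummer elements and trace forms}\label{sec:kummer}

Write $W(K)$ for the Witt ring, $I^r(K)$ for the powers of its fundamental ideal, and $H^r(K)=H^r(K,\ZZ/2)$. Since $-1$ and $2$ are squares, we have $\pf{a}=\qf{1,a}$ and $2W(K)=0$. The square of an even-dimensional form is hyperbolic. The trace form of a quaternion algebra is its norm form, and $q_{A\otimes B}=q_A\otimes q_B$.

For an \'etale extension we write $\tr$ for the transfer of forms along the trace. Forms, algebras and cohomology classes over an \'etale algebra are treated one factor at a time.

We use the following standard facts, all of which can be found in \cite{EKM}.
\begin{enumerate}
\item[(Q1)] An isotropic Pfister form is hyperbolic, and the nonzero values of a Pfister form are its similarity factors. If $\pi=\rho\perp\psi$ with $\pi,\rho$ Pfister forms, and $t\ne0$ is a value of $\psi$, then $\rho\otimes\pf t$ is a subform of $\pi$.
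\item[(Q2)] If an anisotropic form $\pi$ becomes hyperbolic over the function field of a form $\varphi$, then $\varphi$ is similar to a subform of $\pi$.
\item[(Q3)] A form in $I^r(K)$ of dimension less than $2^r$ is hyperbolic, and one of dimension $2^r$ is similar to a Pfister form.
\item[(Q4)] Isotropy, hyperbolicity, membership in $I^r$ and the vanishing of a class in $H^r$ can be tested over extensions of odd degree.
\end{enumerate}
We also use the isomorphisms $e_r:I^r/I^{r+1}\to H^r$ of \cite{OVV}, and the norm residue isomorphism at the prime $2$ \cite{Voe}.

A field is \emph{$2$-special} if it has no proper extension of odd degree. By (Q4), the properties listed there can be tested over a $2$-special field.

\begin{lem}\label{lem:descent}
Let $K'/K$ be a quadratic \'etale extension.
\begin{enumerate}
\item If $\alpha\in\Br(K)$ satisfies $2\alpha=0$ and $C$ is an algebra of constant degree in the class $\alpha_{K'}$, then $q_C$ is defined over $K$.
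\item Let $\varphi=\rho\perp\psi$ be forms over $K'$ with $\psi\ne0$. If $\varphi$ and $\rho$ are defined over $K$, then $\psi$ represents an element of $K^\times$.
\item A Pfister form over $K'$ which is defined over $K$ is the extension of a Pfister form over $K$.
\end{enumerate}
\end{lem}

\begin{proof}
All three statements are clear if $K'=K\times K$, so let $K'$ be a field.

(1) We have $\Cor[C]=2\alpha=0$, so $C$ has an involution of the second kind \cite[Theorem 3.1]{KMRT}. Its symmetric elements are a $K$-structure on $C$, on which $q_C$ takes values in $K$.

(2) Let $s:K'\to K$ be a nonzero linear form with $s(1)=0$. The transfer $s_*$ kills forms defined over $K$, so $s_*\psi$ is hyperbolic. Hence $\psi(\xi)\in K$ for some $\xi\ne0$. If this value is zero, then $\psi$ is isotropic and represents everything.

(3) Start from the subform $\qf1$, and double it repeatedly using (2) and (Q1). (This is the argument of \cite{WS}.)
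\end{proof}

For the rest of this section $A$ is a central simple $K$-algebra of degree $2^k$ with $k\ge1$.

\begin{defn}
An element $y\in A$ is a \emph{Kummer element} if $y^2\in K^\times$ and $\Trd(y)=0$. A \emph{Kummer pair} consists of commuting elements $x,y$ such that $x$, $y$ and $xy$ are Kummer elements. We always write $x^2=a$ and $y^2=b$.
\end{defn}

Let $y$ be a Kummer element. The elements commuting with $y$ form an algebra $C_y$ of degree $2^{k-1}$ over $K[y]$, in the class of $A_{K[y]}$. The elements anticommuting with $y$ form its orthogonal complement $A_y^-$, which has the same dimension over $K$. Thus
\[
q_A=q_y^+\perp q_y^-,\qquad q_y^+=\tr_{K[y]/K}(q_{C_y}).
\]
A Kummer pair refines this to
\[
q_A=q_{00}\perp q_{01}\perp q_{10}\perp q_{11},
\]
with four summands of equal dimension. Here $q_{ij}$ lives on the elements $z$ with $xz=(-1)^izx$ and $yz=(-1)^jzy$. We have $q_x^+=q_{00}\perp q_{01}$, $q_y^+=q_{00}\perp q_{10}$ and $q_{xy}^+=q_{00}\perp q_{11}$. Therefore
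\begin{equation}\label{eq:three}
q_A=q_x^++q_y^++q_{xy}^+\quad\text{in }W(K).
\end{equation}

The next lemma produces Kummer pairs. Its idea is classical in degree $4$, and was used by Rowen and Saltman \cite{RS}. The point for us is that $x$ can be made to commute with a prescribed element $z$.

\begin{lem}\label{lem:pair}
Let $K$ be $2$-special. Then $A$ contains a Kummer element. Suppose that $k\ge2$ and that $y$ is any Kummer element.
\begin{enumerate}
\item There is $z\in A_y^-$ with separable reduced characteristic polynomial. If $q_y^-$ is isotropic, then $z$ can be chosen with $q_A(z)=0$.
\item For such $z$, the algebra $E=K[z^2]$ is \'etale of degree $2^{k-1}$ and $[A_E]=(b,z^2)$. Moreover $E$ contains an element $x$ such that $x,y$ is a Kummer pair.
\end{enumerate}
\end{lem}

\begin{proof}
If $A$ is a division algebra, then a maximal subfield contains a quadratic extension of $K$. Otherwise $A=M_2(A')$ and we take $y=\operatorname{diag}(1,-1)$.

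(1) Over the algebraic closure we may write $y=\sqrt b\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ in blocks of size $2^{k-1}\ge2$. Let $\Delta$ be a diagonal block of trace zero with distinct nonzero entries. Then $z=\left(\begin{smallmatrix}0&1\\ \Delta&0\end{smallmatrix}\right)$ is separable and isotropic. Separability is an open condition. The $K$-points are dense in $A_y^-$, and they are dense in the irreducible cone $q_y^-=0$ when $q_y^-$ is isotropic.

(2) The eigenvalues of $z$ come in pairs $\pm\lambda$. So $z^2$ has $2^{k-1}$ eigenspaces of dimension two, and on each of them $y$ has both eigenvalues $\pm\sqrt b$. The centralizer of $E$ is thus the quaternion algebra over $E$ generated by $y$ and $z$.

The Galois group permutes the eigenspaces through a $2$-group. This group lies in a Sylow $2$-subgroup of the symmetric group, so it preserves a partition into two halves. The partition defines a quadratic subalgebra $K[x]\subseteq E$, and $x,y$ is a Kummer pair.
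\end{proof}

Finally, let $y$ be a Kummer element and $t\in K^\times$. The \emph{twist} $A^t$ along $y$ is the vector space $A$, with the product of any two elements of $A_y^-$ multiplied by $t$. Let $\mathbf i,\mathbf j$ be the standard generators of the quaternion algebra $(b,t)$. Then $A^t=C_y\oplus(A_y^-\otimes\mathbf j)$ is the centralizer in $A\otimes(b,t)$ of the split quaternion algebra generated by $y\otimes\mathbf i$ and $1\otimes\mathbf j$. Hence
\begin{equation}\label{eq:twist}
[A^t]=[A]+(b,t),\qquad q_{A^t}=q_y^+\perp t\,q_y^- .
\end{equation}

\section{Algebras of exponent two}\label{sec:exp2}

In this section $A$ has degree $2^k$ and exponent dividing $2$.

\subsection{The trace form is a Pfister form}

\begin{proof}[Proof of Theorem \ref{thm:pfister}]
We argue by induction on $k$, for all fields at once. The cases $k\le1$ are clear, so let $k\ge2$. The first two steps hold over any field and for any Kummer element $y\in A$.

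\emph{Step 1: $q_y^+$ is a $(2k-1)$-fold Pfister form.} By induction $q_{C_y}$ is a Pfister form. By Lemma \ref{lem:descent} it is the extension of a Pfister form $\pi$ over $K$. Hence
\begin{equation}\label{eq:plus}
q_y^+=\tr_{K[y]/K}(\pi_{K[y]})=\pf b\otimes\pi .
\end{equation}

\emph{Step 2: if $q_y^-$ is isotropic, then so is $q_y^+$.} We may assume that $K$ is $2$-special. By Lemma \ref{lem:pair} there are an isotropic element $z\in A_y^-$ and a Kummer pair $x,y$ with $x\in K[z^2]$. Since $z$ commutes with $x$ and anticommutes with $y$, the form $q_{01}$ is isotropic.

By Step 1 the form $q_x^+=q_{00}\perp q_{01}$ is a Pfister form, so it is hyperbolic. Its two summands have the same dimension, and therefore $q_{00}\cong q_{01}$. Thus $q_{00}$ is isotropic, and it is a subform of $q_y^+$.

\emph{Step 3.} The form $q_A$ has dimension $2^{2k}$ and represents $1$. By (Q3) and (Q1) it is enough to show that $q_A\in I^{2k}(K)$. So we may assume that $K$ is $2$-special, and choose a Kummer pair $x,y$.

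If $q_x^+$, $q_y^+$ and $q_{xy}^+$ are all hyperbolic, then so is $q_A$ by \eqref{eq:three}. Otherwise one of them is anisotropic, say $q_y^+$. By Steps 1 and 2 it becomes hyperbolic over the function field of $q_y^-$. The two forms have the same dimension, so (Q2) gives $q_y^-\cong\mu\,q_y^+$ for some $\mu\in K^\times$. Then $q_A=\pf\mu\otimes q_y^+$ lies in $I^{2k}(K)$.
\end{proof}

Combining the theorem with Step 1, (Q1) and \eqref{eq:twist}, we obtain the following.

\begin{cor}\label{cor:mu}
Let $y\in A$ be a Kummer element and let $\mu\neq0$ be a value of $q_y^-$. Then $q_y^-\cong\mu\,q_y^+$, and the trace form of $A^\mu$ is hyperbolic.
\end{cor}

\subsection{Divided powers}

We now assume that $K$ contains all roots of unity of $2$-power order, and we fix a compatible system of them. Put
\[
\Lambda_i(K)=\varprojlim_jH^i(K,\ZZ/2^j),\qquad \Lambda(K)=\prod_i\Lambda_i(K).
\]
By the norm residue theorem the transition maps are surjective. So $\Lambda_i$ is torsion free and $\Lambda_i/2=H^i(K)$. Each $c\in K^\times$ has a class $(c)\in\Lambda_1$, with $(-1)=0$ and $(c)^2=0$.

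Modulo any power of $2$, an element $\beta\in\Lambda_2$ is a sum of symbols. Hence $\beta^j/j!\in\Lambda_{2j}$, and its reduction modulo $2$ is $\gamma_j(\beta\bmod2)$. In particular $\exp(\beta)$ is a unit of $\Lambda$.

Choose $\beta\in\Lambda_2(K)$ lifting $[A]$, and set
\[
\varepsilon=\exp(\beta/2)\in\prod_i\Lambda_i(K)[\tfrac12].
\]
Another choice of $\beta$ multiplies $\varepsilon$ by a unit of $\Lambda$. The series $\varepsilon$ is modelled on the twisted Chern characters used to bound the index in topology and Hodge theory \cite{AW,Ho}.

Over a maximal \'etale subalgebra of $A$ the class $\beta$ is divisible by $2$, so $\varepsilon$ is integral there. Taking the corestriction gives
\begin{equation}\label{eq:integral}
2^k\varepsilon\in\Lambda(K).
\end{equation}
For a Kummer element $y$ and a Kummer pair $x,y$ we define the following elements of $\Lambda/2=\prod_iH^i(K)$:
\[
w(A)=2^k\varepsilon,\qquad v_y(A)=2^{k-1}(b)\,\varepsilon,\qquad u_{x,y}(A)=2^{k-2}(a)(b)\,\varepsilon .
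\]
We use the restriction of $\beta$ for the centralizers. Since the norm of $x$ is $-a$, the projection formula gives
\begin{equation}\label{eq:cor}
w(A)=\Cor\,w(C_x),\quad v_x(A)=\Cor\big((x)\,w(C_x)\big),\quad u_{x,y}(A)=\Cor\big((x)\,v_y(C_x)\big),
\end{equation}
where $\Cor$ is taken from $K[x]$ to $K$. These formulas hold before reduction modulo $2$, so they also show that the last two series are integral.

For the twist $A^t$ along $y$ we use the lift $\beta+(b)(t)$. This multiplies $\varepsilon$ by $1+\frac12(b)(t)$, and so
\begin{equation}\label{eq:wtwist}
w(A^t)=w(A)+(t)\,v_y(A),\qquad v_x(A^t)=v_x(A)+(t)\,u_{x,y}(A).
\end{equation}

Only one component of $w(A)$ is needed for Theorem \ref{thm:gamma}, but the induction requires all of them.

\begin{prop}\label{prop:w}
If $q_A$ is hyperbolic, then $w(A)=0$.
\end{prop}

\begin{proof}
We use induction on $k$, again for all fields at once. If $k=1$, then $A$ is split and $\varepsilon$ is integral. Let $k\ge2$.

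\emph{Step 1: for every Kummer pair $x,y$ there is $t\in K^\times$ such that the twist $A^t$ along $y$ has hyperbolic trace form, and}
\begin{equation}\label{eq:t}
w(A)=(t)\,v_y(A),\qquad v_x(A)=(t)\,u_{x,y}(A).
\end{equation}
The element $y$ is a Kummer element of $C_x$, so $q_{C_x}=\psi^+\perp\psi^-$ over $K[x]$. By Lemma \ref{lem:descent}(1) the form $q_{C_x}$ is defined over $K$.

The form $\psi^+$ is defined over $K$ as well. Indeed, it is the transfer from $K[x,y]$ to $K[x]$ of the trace form of the centralizer of $K[x,y]$. That trace form is defined over $K[y]$ by Lemma \ref{lem:descent}(1), and transfer commutes with base change.

By Lemma \ref{lem:descent}(2), $\psi^-$ represents some $t\in K^\times$. By Corollary \ref{cor:mu}, the twist $C_x^t$ has hyperbolic trace form, and $w(C_x^t)=0$ by induction. The algebra $C_x^t$ is the centralizer of $x$ in $A^t$. So the Pfister form $q_{A^t}$ is isotropic, and \eqref{eq:cor} gives $w(A^t)=v_x(A^t)=0$. Now apply \eqref{eq:wtwist}.

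\emph{Step 2: if $q_y^+$ is hyperbolic, then $v_y(A)=0$.} We may assume that $K$ is $2$-special. By Corollary \ref{cor:mu} the form $q_y^-$ is isotropic. Choose an isotropic $z\in A_y^-$ and $x\in K[z^2]$ as in Lemma \ref{lem:pair}, and keep the notation of Step 1.

The value $\psi^-(z)\in K[x]$ has trace $q_A(z)=0$, so it lies in $Kx$. If it is zero, then $\psi^-$ is isotropic and represents every unit. In either case $\psi^-$ represents $rx$ for some $r\in K^\times$. It also represents some $t\in K^\times$.

Both twists $C_x^{rx}$ and $C_x^t$ have hyperbolic trace form. By induction and \eqref{eq:wtwist},
\[
(rx)\,v_y(C_x)=w(C_x)=(t)\,v_y(C_x).
\]
Replace $x$ by $rx/t$. Then $(x)\,v_y(C_x)=0$, and $u_{x,y}(A)=0$ by \eqref{eq:cor}. Step 1, with $x$ and $y$ interchanged, shows that $v_y(A)$ is a multiple of $u_{x,y}(A)$. Hence $v_y(A)=0$.

\emph{Step 3.} Suppose that $q_A$ is hyperbolic. We may assume that $K$ is $2$-special, and choose a Kummer pair and an element $t$ as in Step 1. Both $q_y^+\perp q_y^-$ and $q_y^+\perp t\,q_y^-$ are hyperbolic. So $t$ is a similarity factor, and hence a value, of the Pfister form $q_y^+$.

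Write $t=\xi^2+c$, where $c$ is zero or a value of the pure part of $q_y^+$. If $c=0$, then $(t)=0$ in $H^1(K)$. Otherwise $t$ is a norm from the \'etale algebra $K[\sqrt{-c}]$, over which $q_y^+$ is hyperbolic. By Step 2 the class $v_y(A)$ vanishes over this algebra, so $(t)\,v_y(A)=0$ by the projection formula. In both cases \eqref{eq:t} gives $w(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Write $\gamma_j=\gamma_j([A])$. We use induction on $k$, the case $k=0$ being trivial. We may assume that $K$ is $2$-special. Choose a Kummer element $y$ and a nonzero value $\mu$ of $q_y^-$.

By Corollary \ref{cor:mu} and Proposition \ref{prop:w} we have $w(A^\mu)=0$, that is, $w(A)=(\mu)\,v_y(A)$. In degree $2k$ this reads
\[
\gamma_k=(\mu)(b)\,\gamma_{k-1}.
\]
On the other hand $q_A=\pf{\mu,b}\otimes\pi$, with $\pi$ as in \eqref{eq:plus}. By induction, $e_{2k-2}(\pi)$ and $\gamma_{k-1}$ have the same restriction to $K[y]$. Multiplying by $(y)$ and taking the corestriction gives $(b)\,e_{2k-2}(\pi)=(b)\,\gamma_{k-1}$. Therefore $e_{2k}(q_A)=\gamma_k$.
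\end{proof}

The first statement of Corollary \ref{cor:symbol} follows. The second follows from \eqref{eq:integral}, whose component of degree $2j$ shows that $\beta^j/j!$ is divisible by $2^{j-k}$.

\section{The square of an algebra}\label{sec:square}

We return to fields containing a primitive $8$-th root of unity, and to algebras of any exponent. We begin with a formula in degree $4$.

\begin{lem}\label{lem:pairs}
Let $D$ have degree $4$ and let $E\subseteq D$ be a maximal \'etale subalgebra. Let $R$ be the \'etale algebra of unordered pairs of geometric points of $E$. Then $D_R$ is equivalent to a quaternion algebra $D'$ over $R$, and $q_D=\tr_{R/K}(q_{D'})$ in $W(K)$.
\end{lem}

\begin{proof}
Over the algebraic closure let $e_1,\dots,e_4$ be the primitive idempotents of $E$. The six algebras $(e_i+e_j)D(e_i+e_j)$ descend to $D'$. Every off-diagonal matrix entry occurs in exactly one of them. Their diagonals descend to the algebra $R'$ of ordered pairs.

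Put $\varphi=\tr_{E/K}\qf1$. Since $E\otimes E=E\times R'$, we get
\[
\tr_{R/K}(q_{D'})=(q_D-\varphi)+\tr_{R'/K}\qf1=q_D+\varphi^2-2\varphi=q_D .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:eight}
Theorem \ref{thm:square} holds for $k=3$.
\end{prop}

\begin{proof}
We may assume that $K$ is $2$-special. By Lemma \ref{lem:pair} there are quadratic \'etale extensions
\[
K\subset F=K[\sqrt a]\subset E=F[\sqrt c]
\]
with $[A_E]=(b,\theta)$, where $b\in K^\times$ and $\theta=r+s\sqrt c\in E^\times$. Write a bar for the conjugation of $F/K$, and write $N$, $\tr$ and $\Cor$ for the norm, transfer and corestriction of $F/K$. After multiplying $c$ and $\theta$ by squares, we may assume that $r$, $s$ and $T=c+\bar c$ are invertible.

Put $\nu=N_{E/F}(\theta)$. Then $2[A_F]=(b,\nu)$, and $4[A]=(b,N\nu)$ is the class of a quaternion algebra $Q$. The class $2[A_F]$ is invariant under conjugation, and $\nu$ is a norm from $E$. Hence in $H^*(F)$ we have
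\begin{equation}\label{eq:rel}
(b)(\nu)=(b)(\bar\nu),\qquad (c)(\nu)=0,\qquad (b)(\nu)(\bar c)=0 .
\end{equation}

\emph{Step 1: a formula for $q_D+q_Q$.} The algebra $E$ splits $2[A]$, so it embeds in $D$. The algebra of pairs is $R=F\times E'$, where $E'$ is the algebra of fixed points of the semilinear switch on $E\otimes_F\bar E$. The class $2[A_R]$ is the corestriction of $[A_{R'}]$. So it equals $(b,\nu)$ on $F$ and $(b,\theta\otimes\bar\theta)$ on $E'$.

For $f\in F^\times$ put
\[
\mathcal N(f)=\tr\pf f+\pf{Nf}.
\]
This is a form of dimension $6$ in $I^2(K)$, whose restriction to $F$ is Witt equivalent to $\pf{f,\bar f}$. By Lemma \ref{lem:pairs},
\[
q_D+q_Q=\pf b\Big(\mathcal N(\nu)+\tr_{E'/K}\pf{\theta\otimes\bar\theta}\Big).
\]

If $\tr_{E/F}\qf\theta=\qf{f_1,f_2}$, then expanding in the corresponding basis gives
\[
\tr_{E'/K}\qf{\theta\otimes\bar\theta}=\qf{Nf_1,Nf_2}\perp\tr\qf{f_1\bar f_2}.
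\]
We may take $f_1=r$ and $f_2=rc\nu$. As $\tr\qf1=\pf a$, we find
\[
\tr_{E'/K}\qf{\theta\otimes\bar\theta}=\qf{Nr}\big(\mathcal N(c\nu)+\pf a\big),\qquad \tr_{E'/K}\qf1=\mathcal N(c)+\pf a .
\]
Now $\qf{Nr}\pf a=\pf a$, and
\[
\mathcal N(c)+\mathcal N(\nu)+\mathcal N(c\nu)=\tr\pf{c,\nu}+\pf{Nc,N\nu}.
\]
By \eqref{eq:rel} the form $\pf{c,\nu}$ is hyperbolic. So is $\pf{b,Nc,N\nu}$, because its symbol is $\Cor\big((b)(c\bar c)(\nu)\big)=0$. Therefore
\[
q_D+q_Q=\pf{b,Nr}\otimes\mathcal N(c\nu).
\]
The right-hand side lies in $I^4(K)$ and has dimension $24$. By (Q3) it is enough to show that its invariant $e_4$ vanishes. By the projection formula and \eqref{eq:rel}, this invariant is
\[
\eta=\Cor\big((b)(r)(c\nu)(\bar c\bar\nu)\big)=\Cor\big((b)(r)(c)(\bar c)\big).
\]

\emph{Step 2: $\eta=0$.} Let $j:H^*(-)\to H^*(-,\ZZ/4)$ be induced by $\ZZ/2\subset\ZZ/4$. It is injective, since every class modulo $2$ is a sum of symbols and so lifts modulo $4$. Write $(f)_4$ for classes in $H^1(-,\ZZ/4)$, and note that $(-1)_4=0$.

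We view $[A_F]$ as an element of $H^2(F,\ZZ/4)$. Its restriction to $E$ is $j((b)(\theta))$. The Steinberg relation for $\theta/r=1+(s/r)\sqrt c$ gives
\[
\Cor_{E/F}\big((\sqrt c)(\theta)\big)=(c)(r)+(rs)(\nu).
\]
Hence
\[
(c)_4[A_F]=\Cor_{E/F}\big((\sqrt c)_4[A_E]\big)=j\big((b)(c)(r)+(b)(rs)(\nu)\big).
\]
Multiply by $(\bar c)_4$, use \eqref{eq:rel}, and take the corestriction to $K$. This gives
\[
j(\eta)=\Cor\big((c)_4(\bar c)_4[A_F]\big).
\]
The Steinberg relation for $c/T+\bar c/T=1$ says that
\[
(c)_4(\bar c)_4=(c)_4(T)_4-(\bar c)_4(T)_4 .
\]
Both $T$ and $[A_F]$ are invariant under conjugation. So the two resulting terms have the same corestriction, and $j(\eta)=0$.
\end{proof}

To pass to higher degrees, write $q_k(\alpha)\in W(K)$ for the trace form of the algebra of degree $2^k$ in the class $\alpha$. Let $L$ be a biquadratic \'etale algebra with quadratic subalgebras $K_1,K_2,K_3$. If the index of $\alpha_L$ divides $2^{k-2}$, then $L$ is generated by a Kummer pair in that algebra. So \eqref{eq:three} becomes
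\begin{equation}\label{eq:threeclass}
q_k(\alpha)=\sum_{l=1}^3\tr_{K_l/K}\,q_{k-1}(\alpha_{K_l}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Let $\alpha=[A]$. We must show that $q_{k-1}(2\alpha)=q_1(2^{k-1}\alpha)$. This is trivial for $k=2$ and has been proved for $k=3$.

Let $k\ge4$. We may assume that $K$ is $2$-special, and let $L$ be generated by a Kummer pair of $A$. The index of $2\alpha_L$ divides $2^{k-3}$, and $2^{k-2}\alpha_L=0$. Apply \eqref{eq:threeclass}, then the induction hypothesis, then \eqref{eq:threeclass} again:
\[
q_{k-1}(2\alpha)=\sum_l\tr\,q_{k-2}(2\alpha_{K_l})=\sum_l\tr\,q_1(2^{k-2}\alpha_{K_l})=q_2(2^{k-2}\alpha).
\]
The class $2^{k-3}\alpha$ has index dividing $8$. So the last term equals $q_1(2^{k-1}\alpha)$ by Proposition \ref{prop:eight}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cyclic}]
The theorem of Rost, Serre and Tignol \cite{RST} states the following for an algebra $D$ of degree $4$ over a field containing $\sqrt{-1}$. In the Witt ring, $q_D$ is the sum of the norm form of $2[D]$ and a $4$-fold Pfister form, and $D$ is cyclic if and only if this Pfister form is hyperbolic.

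If $[D]=2[A]$ with $A$ of degree $8$, then the Pfister form is hyperbolic by Proposition \ref{prop:eight}. Conversely, a cyclic algebra $(f,g)_4$ is equivalent to the square of $(f,g)_8$.
\end{proof}

\section{The center of the generic division algebra}\label{sec:center}

In this section all fields contain $\FF$. A class in $W(K)$ is \emph{unramified} if its second residue vanishes at every discrete valuation of $K$ that is trivial on $\FF$. Unramified classes remain unramified over finitely generated extensions. Over a rational extension of $\FF$ they are constant. Thus a nonconstant unramified class in $W(Z_n)$ would show that $Z_n$ is not stably rational.

\begin{proof}[Proof of Theorem \ref{thm:center}]
\emph{Generators.} Over $\FF$, an orthogonal representation is an orthogonal sum of irreducible ones and of a hyperbolic one. The form on an irreducible summand is unique up to isometry.

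The highest weight of a self-dual irreducible representation of $PGL_n$ is a sum of weights $\omega_i+\omega_{n-i}$ with $1\le i\le n/2$. These are the highest weights of the representations $\operatorname{End}(\bigwedge^i\FF^n)$. The given representation occurs once in the corresponding tensor product, and all other constituents have lower weight. By induction on the weight, $q_V(A)$ is a polynomial, independent of $A$, in the trace forms of the algebras $\lambda^iA$. Here $\lambda^iA$ has degree $\binom ni$ and class $i[A]$ \cite[\S3.A]{KMRT}.

\emph{The trace form of $\lambda^iA$.} An algebra of odd degree has trace form $1$ in the Witt ring, and $M_2$ has trace form $0$. Write $n=2^km$ with $m$ odd, and let $\alpha$ be the $2$-primary part of $[A]$. Then $q_A=q_k(\alpha)$ and $q_Q=q_1(2^{k-1}\alpha)$.

If $2^k$ divides $i$, then $q_{\lambda^iA}$ is constant. Otherwise let $2^j$ be the exact power of $2$ dividing $i$. Then $2^{k-j}$ divides $\binom ni$, and the index of $i\alpha$ divides $2^{k-j}$. So $q_{\lambda^iA}$ equals $q_{k-j}(i\alpha)$ or $0$, according to the parity of $\binom ni/2^{k-j}$.

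If $j\ge1$, then Theorem \ref{thm:square}, applied to $\frac i2\alpha$, gives $q_{k-j}(i\alpha)=q_Q$. If $j=0$, then $q_k(i\alpha)=q_k(\alpha)$. This is clear for $k=1$, and follows for larger $k$ by induction from (Q4), Lemma \ref{lem:pair} and \eqref{eq:threeclass}.

\emph{Products.} We have $q_A^2=q_Q^2=0$. Moreover $q_Aq_Q=q_{k+1}((1+2^{k-1})\alpha)=0$, because this class has index dividing $2^k$. Hence every polynomial in $q_A$ and $q_Q$ is a linear combination of $1$, $q_A$ and $q_Q$. This proves the first statement.

\emph{Ramification.} Suppose that $q_V(D_n)$ is unramified. Let $B$ be an algebra of degree $n$ over $K=\FF(f,g,f',g')$, where the four elements are indeterminates. Let $K'$ be the function field of the affine $K$-space $B\oplus B$. A generic pair of elements of $B$ gives an embedding $Z_n\subseteq K'$ with $D_n\otimes K'\cong B\otimes K'$. The field $K'$ is rational over $\FF$, so $q_V(B)_{K'}$ is constant. Since $K'/K$ is purely transcendental, $q_V(B)$ is constant.

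A symbol algebra $(f,g)_d$ of even degree has trace form $\pf{f,g}$ in the Witt ring. For $B=M_m((f,g)_{2^k})$ we get $q_B=q_Q=\pf{f,g}\neq0$, so $\epsilon_1=\epsilon_2$. If $k=1$, then $q_A=q_Q$ for all $A$, and we are done.

If $k\ge2$, take $B=M_m\big((f,g)_{2^{k-1}}\otimes(f',g')_2\big)$. Then $q_Q=0$ and $q_B=\pf{f,g,f',g'}\neq0$. Hence $\epsilon_1=\epsilon_2=0$, and $q_V(D_n)$ is constant.
\end{proof}

\end{document}
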